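\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\Y{\mathcal{Y}}
\def\g{\mathfrak{g}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title{Non-concave utility maximization with random horizon:\\ existence, uniqueness and a BSDE duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider an investor who is evaluated at a random time with bounded support, through a utility function which need not be concave. The market is Brownian, incomplete and non-Markovian, the interest rate is stochastic, and one traded source of risk, independent of the coefficients, carries a non-zero premium. We prove that if the hazard rate is locally square integrable and the utility is locally Lipschitz, then an optimal strategy exists, is unique, and is the limit of every maximizing sequence. The exponent $2$ cannot be lowered and the premium cannot be removed. We also obtain a duality formula without gap, in which the convex conjugate of the utility function is replaced by a scalar BSDE whose driver is the utility function itself.
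\end{abstract}

\textbf{Key words:} random horizon, non-concave utility, BSDEs, duality, incomplete markets.

\textbf{AMS 2020 subject classification:} Primary: 91G10, 60H10; Secondary: 93E20, 49J55, 49N15.

\section{Introduction}

A fund may be liquidated without notice, and a life insurance contract is settled when the policyholder dies. In both situations the wealth $X$ is evaluated at a time $\tau$ which cannot be predicted from market prices. In both situations the payoff typically contains guarantees or option-like bonuses, so that the resulting utility $U$ is not concave. One is led to the problem
\begin{equation}\label{pb:intro}
\sup_X\ \E[U(\tau,X_\tau)]=\sup_X\ \E\left[\int_0^T f_t\,U(t,X_t)\,dt\right],
\end{equation}
where $f$ is the conditional density of $\tau$.

For concave $U$, Problem \eqref{pb:intro} is treated by convex duality in \cite{BEJM,BP}, and Federico, Gassiat and Gozzi \cite{FGG} construct a classical solution of the Bellman equation when the coefficients are deterministic. Jeanblanc, Mastrolia, Possama\"i and R\'eveillac \cite{JMPR} look for a description of the value and of the optimal strategy in non-Markovian markets, when the horizon is certain to occur before $T$. Following \cite{HIM}, they obtain it from a backward stochastic differential equation (BSDE) with a singular driver. Their method factors the wealth out of the value function. This requires a homogeneous utility and, in the exponential case which they treat, a zero interest rate. They single out non-zero rates as a much harder problem.

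For non-concave $U$ and a deterministic horizon, the standard method is to replace $U$ by its concave envelope, see \cite{AP,Car} and, for incomplete markets, \cite{BS}. Dehm, Nguyen and Stadje \cite{DNS} showed that this method fails when the horizon is random. They work in a complete market with deterministic coefficients and a horizon taking finitely many values, and they derive optimality conditions and a backward recursion, with one concavification for each date. Special stationary models have been solved explicitly \cite{BY,PW}. For a horizon with a density we know of no general existence or uniqueness theorem, even in the Black--Scholes model. The obstacle is that the criterion is not weakly upper semicontinuous, and that a maximizing sequence may gamble faster and faster without converging.

This paper solves \eqref{pb:intro} without concavity or homogeneity, in incomplete non-Markovian markets with a stochastic interest rate and convex constraints. The structural hypothesis is that one can trade freely a Brownian motion $B$ which is independent of the coefficients and has a Sharpe ratio $\kappa>0$, however small. There are three results.
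\begin{itemize}
\item If the hazard rate of $\tau$ is locally square integrable, there is exactly one optimal strategy, all maximizing sequences converge to it, and the value function is strictly concave (Theorem \ref{th:main}).
\item The value function is given by a family of scalar BSDEs (Theorem \ref{th:dual}). In the Black--Scholes model with state price density $H$, and for bounded $U$, the formula reads
$$V(0,x)=\min_{y>0}\{\Y^y_0+xy\},\qquad \Y^y_t=\int_t^Tf_s\,U\Big(s,\frac{Z_s^+}{\kappa yH_s}\Big)ds-\int_t^TZ_s\,dB_s,$$
where $\Y^y$ is the maximal solution. In complete markets the optimal wealth is recovered from $Z$ (Proposition \ref{prop:complete}).
\item Existence fails for $\kappa=0$, and also for some hazard rates which are locally in $L^p$ for every $p<2$ (Proposition \ref{prop:ex}).
\end{itemize}
Option compensation, the S-shaped utility of \cite{TK} and exponential utility with a non-zero interest rate are all covered. Unlike \cite{JMPR}, we require the wealth to be non-negative and the constraints to be convex.

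Several ingredients have predecessors. For concave $U$ and deterministic coefficients, our BSDE corresponds to the semilinear dual equation of \cite{FGG}. That it remains valid without concavity is a stochastic analogue of Hopf's formula \cite{Hopf}. The value field is handled in the spirit of \cite{MT}, although none of its regularity is assumed. The main new tool is the stability estimate of Section \ref{sec:max}. It shows that the loss caused by non-concavity when two strategies are averaged can be paid for by a small extra position in $B$. The logarithmic functional used there is inspired by the estimates of \cite{CDL} for ordinary differential equations.

Section \ref{sec:prel} describes the model and Section \ref{sec:results} states the results. Maximizing sequences are studied in Section \ref{sec:max} and the BSDE in Section \ref{sec:bsde}. Section \ref{sec:ex} contains the counterexamples.

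\textbf{Notations:} We write $\E_t$ for $\E[\,\cdot\,|\mathcal F_t]$ and $\mathcal E$ for the stochastic exponential. For processes, ``a.e.'' and ``in measure'' refer to $dt\otimes d\P$. For a concave function, the subscript $x$ denotes the right derivative.

\section{Preliminaries}\label{sec:prel}

\subsection{The utility maximization problem}

Fix $T>0$. Let $W$ and $B$ be the coordinate processes on a product of two Wiener spaces, of dimensions $d\geq0$ and $1$. We denote by $\F$ the completed filtration of $(W,B)$ and by $\F^W$ that of $W$. The bond is $S^0_t=\exp(\int_0^tr_sds)$, and all amounts are discounted. The wealth generated from a capital $\zeta$ at time $t$ is
\begin{equation}\label{eq:wealth}
X=\zeta+\int_t^\cdot p_s\cdot(dW_s+\theta_sds)+\int_t^\cdot q_s(dB_s+\kappa_sds).
\end{equation}
The processes $r,\theta,\kappa$ are bounded and $\F^W$-predictable. We are also given an $\F^W$-predictable process $C$ of closed convex subsets of $\R^d$ containing $0$. If $W$ drives at most $d$ stocks with volatility matrix $\sigma$, then $C_t$ is the range of $\sigma_t^T$, or a subset of it when there are constraints.

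We denote by $\A(t,\zeta)$ the set of non-negative processes \eqref{eq:wealth}, where $(p,q)$ is $\F$-predictable, has square integrable paths, and satisfies $p\in C$ a.e. The utility is a random field, subject throughout to the following conditions.

\begin{assumption}\label{ass:U}
$U(\cdot,x)$ is $\F^W$-predictable, and $U(t,\cdot)$ is continuous and non-decreasing on $[0,\infty)$. There are $c>0$, $\gamma\in(0,1)$ and deterministic continuous non-decreasing functions $\underline U,\overline U$ such that, for all $x\geq0$,
$$0\leq\underline U(x)\leq U(t,x)\leq\overline U(x)\leq c(1+x^\gamma),\qquad \overline U(x)<L:=\underline U(\infty)\leq\infty.$$
\end{assumption}

The last condition excludes satiation. Up to an additive constant, a typical example is $U_0(S^0_tx-\xi_t)$, with a bounded $\F^W$-predictable liability $\xi$.

\subsection{Enlargement of filtration}

The horizon $\tau$ is defined on an extension of the probability space. Except in Section \ref{sec:ex}, we assume the following.
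\begin{itemize}
\item[\textbf{(H1)}] $\P[\tau>t|\mathcal F_T]=G_t:=\exp(-\int_0^t\lambda_sds)$, where $\lambda\geq0$ is $\F^W$-predictable, locally integrable on $[0,T)$, and $\int_0^T\lambda_sds=\infty$ a.s.
\item[\textbf{(H2)}] $\int_0^t\lambda_s^2ds<\infty$ a.s. for every $t<T$.
\item[\textbf{(H3)}] $\kappa\geq\kappa_0$ for some constant $\kappa_0>0$.
\end{itemize}
The stopping times $T_N:=\inf\{t:\int_0^t\lambda_s^2ds\geq N\}$ then satisfy $T_N<T$ and $T_N\uparrow T$.

A strategy which is predictable in the progressively enlarged filtration agrees with an $\F$-predictable one up to $\tau$ \cite[Lemma 4.4]{Jeu}. Setting $f:=\lambda G$ and $u(t,x):=f_tU(t,x)$, we therefore have to maximize over $\A(0,x)$
$$J(X):=\E[U(\tau,X_\tau)]=\E\left[\int_0^Tu(t,X_t)dt\right].$$

\begin{remark}
The setting contains the Black--Scholes model with a positive premium and an independent stochastic mortality. It also contains factor models in which some portfolio has a positive Sharpe ratio and is driven by a noise independent of the factors. No Markov property or regularity in $(t,\omega)$ is imposed.
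\end{remark}

\subsection{Deflators}

Let $h_t(\nu):=\sup_{p\in C_t}p\cdot\nu\geq0$, and let $\N$ be the set of $\F$-predictable $\R^d$-valued processes $\nu$ such that $\nu$ and $h(\nu)$ are bounded. As in \cite{CK}, we set
$$H^\nu:=\mathcal E\Big(\int_0^\cdot(\nu_s-\theta_s)\cdot dW_s-\int_0^\cdot\kappa_sdB_s\Big),\qquad d\Q^\nu:=H^\nu_Td\P,$$
and we write $H,\Q$ when $\nu=0$. For admissible $X$, the process $X-\int h(\nu)dt$ is a $\Q^\nu$-supermartingale, and $X$ is a $\Q$-local martingale. The maximal inequality under $\Q$ and H\"older's inequality give, for any $\gamma'\in(0,1)$ and any stopping time $\sigma$,
\begin{equation}\label{eq:moment}
\E_\sigma\Big[\sup_{t\geq\sigma}X_t^{\gamma'}\Big]\leq c_{\gamma'}X_\sigma^{\gamma'}.
\end{equation}
The next lemma is a special case of the optional decomposition theorem of \cite{FK}.

\begin{lemma}\label{lem:od}
Let $\Xi\geq0$ be c\`adl\`ag on $[s,t]$ and such that $\Xi-\int_s^\cdot h_r(\nu_r)dr$ is a $\Q^\nu$-supermartingale for all $\nu\in\N$. Then some $X\in\A(s,\Xi_s)$ satisfies $X\geq\Xi$ on $[s,t]$.
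\end{lemma}

\begin{proof}
The Doob--Meyer decomposition under $\Q$ gives $\Xi=X-R$, with $X$ of the form \eqref{eq:wealth} and $R$ non-decreasing. By Girsanov's theorem, $(p\cdot\nu-h(\nu))dr\leq dR$ for every $\nu\in\N$. Take $\nu=k(p-\hat p)\1_{|p|\leq n}$, where $\hat p$ is the projection of $p$ on $C$. Then $h(\nu)=\nu\cdot\hat p$, so that $k\int_s^t|p-\hat p|^2\1_{|p|\leq n}dr\leq R_t$. Since $k$ and $n$ are arbitrary, $p\in C$.
\end{proof}

\subsection{The value field}

For $x>0$ we define
\begin{equation}\label{eq:V}
V(t,x):=\esssup_{X\in\A(t,x)}\E_t\left[\int_t^Tu(s,X_s)ds\right].
\end{equation}
The following lemma uses neither (H2) nor (H3).

\begin{lemma}\label{lem:V}
The field $V$ has an $\F^W$-adapted version which is c\`adl\`ag in $t$, and concave and non-decreasing in $x$. With $V(t,0):=V(t,0+)$, it has the following properties.
\begin{itemize}
\item[$(i)$] Formula \eqref{eq:V} holds for any $\mathcal F_t$-measurable $x>0$ with $\E[x^\gamma]<\infty$. For every admissible $X$, the process $V(\cdot,X)+\int u(s,X_s)ds$ is a supermartingale.
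\item[$(ii)$] $G_t\underline U(x)\leq V(t,x)\leq G_t\overline V(x)$, where $\overline V$ is deterministic, non-decreasing and $\overline V(x)<L$. Consequently, $V_x(t,x)/G_t$ is bounded below by a positive constant for $t<T$ and $x$ in any bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Bounds and measurability.} The strategy $(p,q)=0$ gives the lower bound in $(ii)$. The payoff of any $X$ is at most $G_t\E_t[\overline U(\sup X)]$, which is bounded by \eqref{eq:moment}. If $L<\infty$, choose $m$, depending only on $x$, such that $\P[\sup X>m|\mathcal F_t]\leq1/2$, and take $\overline V(x)=(\overline U(m)+L)/2$.

Let $V^\circ$ be the essential supremum in \eqref{eq:V} over the strategies which depend only on $W$ and on the increments of $B$ after $t$. It is $\mathcal F^W_t$-measurable. If we freeze the path of $B$ on $[0,t]$ in an arbitrary admissible strategy, we obtain one of these strategies, for almost every frozen path. Fubini's theorem gives $V(t,x)=V^\circ$.

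\textbf{Step 2: Concavity.} Admissible strategies can be pasted on events of $\mathcal F_t$ and concatenated in time. In particular the family in \eqref{eq:V} is directed upwards. If $X$ is admissible, so are $X+a$ for $a>0$ and $aX$ for $a\in(0,1)$. Hence $V(t,\cdot)$ is non-decreasing and, by monotone convergence, left-continuous. For $x'<x$ and $X\in\A(t,x')$,
$$\E_t[V(t+\varepsilon,x)]\geq\E_t\Big[\1_{X_{t+\varepsilon}\leq x}\int_{t+\varepsilon}^Tu(s,X_s)ds\Big].$$
It follows that, along any sequence $\varepsilon\downarrow0$,
\begin{equation}\label{eq:rc}
\liminf\E_t[V(t+\varepsilon,x)]\geq V(t,x).
\end{equation}
Now let $x=(1-a)x_0+ax_1$ with $0<x_0<x<x_1$. Starting from $(t,x)$, use $p=0$ and $q_s=(t+\varepsilon-s)^{-1/2}$ until $X$ leaves $(x_0,x_1)$, and then stop trading. The total drift is $O(\sqrt\varepsilon)$, and the exit occurs before $t+\varepsilon$. Conditionally on $\mathcal F_t\vee\mathcal F^W_T$, the exit point is thus $x_1$ with probability $a+O(\sqrt\varepsilon)$. Therefore
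$$V(t,x)\geq\E_t[(1-a)V(t+\varepsilon,x_0)+aV(t+\varepsilon,x_1)]-O(\sqrt\varepsilon),$$
and concavity follows from \eqref{eq:rc}.

\textbf{Step 3: Conclusion.} For rational $x$, $V(\cdot,x)$ is a bounded supermartingale whose expectation is right-continuous by \eqref{eq:rc}. We take c\`adl\`ag versions and extend them to all $x>0$, using that locally bounded concave functions are locally equi-Lipschitz. Formula \eqref{eq:V} extends to rational-valued random capitals by pasting, and to positive ones by monotonicity. Concatenation gives the supermartingale property for $X+a$, and we let $a\downarrow0$. Finally, if $m>N$ and $\underline U(m)>\overline V(N)$, then $V_x(t,N)\geq G_t(\underline U(m)-\overline V(N))/(m-N)$.
\end{proof}

\section{Non-concave utility function}\label{sec:results}

For the existence of an optimal strategy we need slightly more than continuity of $U$.

\begin{assumption}\label{ass:lip}
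One of the following holds.
\begin{itemize}
\item[$(a)$] $U(t,\cdot)$ is Lipschitz on compact subsets of $(0,\infty)$, uniformly in $(t,\omega)$.
\item[$(b)$] $U(t,x)=U_0(S^0_tx)$, where $U_0$ is deterministic, locally absolutely continuous, and $U_0'\in L^4_{\rm loc}([0,\infty))$.
\end{itemize}
\end{assumption}

Case $(a)$ allows any number of convex kinks and convex regions. Case $(b)$ allows an infinite slope at a reference point, with a power larger than $3/4$. The power estimated in \cite{TK} is $0.88$.

\begin{theorem}\label{th:main}
Let $(H1)$--$(H3)$ and Assumptions \ref{ass:U} and \ref{ass:lip} hold, and let $x>0$.
\begin{itemize}
\item[$(i)$] There is a unique $X^*\in\A(0,x)$ such that $J(X^*)=V(0,x)$.
\item[$(ii)$] If $X^n\in\A(0,x)$ and $J(X^n)\to V(0,x)$, then for every $t<T$, in probability,
$$\sup_{s\leq t}|X^n_s-X^*_s|+\int_0^t\big(|p^n_s-p^*_s|^2+|q^n_s-q^*_s|^2\big)ds\longrightarrow0.$$
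\item[$(iii)$] The function $V(0,\cdot)$ is strictly concave.
\end{itemize}
\end{theorem}

To describe the value, let $U$ be bounded, that is $L<\infty$. For $y>0$ and $\nu\in\N$, set $Y:=yH^\nu$ and consider the BSDE
\begin{equation}\label{eq:bsde}
\Y_t=\int_t^T\Big[f_sU\Big(s,\frac{Z_s^+}{\kappa_sY_s}\Big)+Y_sh_s(\nu_s)\Big]ds-\int_t^TZ_sdB_s-\int_t^T\tilde Z_s\cdot dW_s.
\end{equation}
Solutions are required to satisfy $\E[\sup_t|\Y_t|^2+\int_0^T(|Z_t|^2+|\tilde Z_t|^2)dt]<\infty$. We also introduce the conjugate field and its smallest maximizer,
$$v(t,y):=\max_{x\geq0}\{V(t,x)-xy\}=V(t,I(t,y))-yI(t,y).$$

\begin{theorem}\label{th:dual}
Let $(H1)$--$(H3)$ and Assumption \ref{ass:U} hold, with $L<\infty$. Then BSDE \eqref{eq:bsde} has a maximal solution $\Y^{y,\nu}$, and for all $x,y>0$
$$v(0,y)=\inf_{\nu\in\N}\Y^{y,\nu}_0,\qquad V(0,x)=\min_{y>0}\ \inf_{\nu\in\N}\big\{\Y^{y,\nu}_0+xy\big\}.$$
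\end{theorem}

\begin{remark}
If $U$ is unbounded, Theorem \ref{th:dual} applies to $nU/(n+U)$. By monotone convergence, the corresponding values increase to $V(0,x)$.
\end{remark}

In a complete market $\N=\{0\}$. The optimal wealth is then read from the $Z$-components of \eqref{eq:bsde}, by letting the parameter $y$ decrease with time.

\begin{prop}\label{prop:complete}
In the setting of Theorem \ref{th:dual}, assume that $C=\R^d$.
\begin{itemize}
\item[$(i)$] For each $y>0$, $\Y_t=v(t,yH_t)$ solves \eqref{eq:bsde}, with $Z_t=\kappa_tyH_tI(t,yH_t)$.
\item[$(ii)$] If $U(t,\cdot)$ is $C^1$ on $(0,\infty)$ and $xU_x$ is bounded, then a.e. on $\{X^*>0\}$,
$$X^*_t=I(t,y_tH_t),\qquad y_t:=V_x(0,x)-\int_0^t\frac{f_sU_x(s,X^*_s)}{H_s}ds.$$
\end{itemize}
\end{prop}

\section{Analysis of maximizing sequences}\label{sec:max}

\subsection{The cost of averaging two strategies}

Fix a smooth probability density $\rho\leq3$, supported in $[1/4,3/4]$ and symmetric about $1/2$. Let $X^0,X^1$ be admissible wealth processes on $[0,T]$, bounded below by a positive constant. For $s\in[0,1]$, the process $X^s:=(1-s)X^0+sX^1$ is admissible, and we denote its strategy by $(p^s,q^s)$. Set $\delta:=X^1-X^0$, $\bar q:=|q^0|\vee|q^1|$ and
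$$D_t:=\int_0^1\rho(s)V(t,X^s_t)ds-\tfrac12\big(V(t,X^0_t)+V(t,X^1_t)\big)\geq0.$$
By Lemma \ref{lem:V}, each $M^s:=V(\cdot,X^s)+\int_0^\cdot u(t,X^s_t)dt$ is a c\`adl\`ag supermartingale. Let $A$ and $\bar A$ be the non-decreasing processes in the Doob--Meyer decompositions of $\frac12(M^0+M^1)$ and of $\int\rho(s)M^sds$. Let $\ell$ be the density of the absolutely continuous part of $\bar A$.

\begin{lemma}\label{lem:loss}
Almost everywhere on $\{\delta\neq0\}$, for every $m\geq0$,
\begin{equation}\label{eq:loss}
\ell_t\geq\kappa_0\,m\,V_x(t,X^0_t\vee X^1_t)-48\,\frac{D_t}{\delta_t^2}\,(\bar q_tm+m^2).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: A formula for $\bar A$.} For $\mathbf x=(x^0,x^1)$ with distinct positive entries, set $s(a):=(a-x^0)/(x^1-x^0)$ and $\varphi(a,\mathbf x):=\rho(s(a))/|x^1-x^0|$. This function is smooth, and with $\mathbf X=(X^0,X^1)$,
$$\int\rho(s)V(t,X^s_t)ds=\int V(t,a)\varphi(a,\mathbf X_t)da\quad\text{on }\{\delta\neq0\}.$$
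Each $V(\cdot,a)$ is a bounded $\F^W$-supermartingale. Hence $dV(t,a)=\psi(t,a)\cdot dW_t-R(dt,a)$ with $R(\cdot,a)$ non-decreasing, and there is no $dB$ term. The quantity $\E[\int_0^T|\psi(t,a)|^2dt+R(T,a)^2]$ is locally bounded in $a$, and $\psi,R$ can be chosen jointly measurable \cite{SY}. We apply the product rule to $V(t,a)\varphi(a,\mathbf X_t)$ and integrate in $a$ by the stochastic Fubini theorem. On the open set $\{\delta\neq0\}$ this gives
\begin{equation}\label{eq:IW}
d\bar A_t=\int\varphi(a,\mathbf X_t)R(dt,a)da-\mathcal P(t,\mathbf X_t,\mathbf p_t)dt-\mathcal Q(t,\mathbf X_t,\mathbf q_t)dt.
\end{equation}
Here $\mathbf p=(p^0,p^1)$, $\mathbf q=(q^0,q^1)$ and, summing over $i,j\in\{0,1\}$,
\begin{align*}
\mathcal P&=\int\big[u\varphi+\partial_i\varphi\ p^i\cdot(\theta V+\psi)+\tfrac12\partial_{ij}\varphi\ p^i\cdot p^j\,V\big]da,\\
\mathcal Q&=\int\big[\kappa q^i\partial_i\varphi+\tfrac12q^iq^j\partial_{ij}\varphi\big]V\,da
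=\kappa\int\varphi\,q^{s(a)}V_x\,da-\frac12\int\varphi\,|q^{s(a)}|^2w(t,da),
\end{align*}
where $w(t,\cdot):=-V_{xx}(t,\cdot)$ is a non-negative measure. The last identity is the chain rule when $V$ is smooth, and follows in general by mollification.

\textbf{Step 2: An extra position in $B$.} Fix a rational $m\geq0$ and a partition $(t_k)$ of $[0,T]$. On each interval $(t_k,t_{k+1}]$, add $m\int_{t_k}^\cdot(dB+\kappa dt)$ to both $X^0$ and $X^1$. Stop this perturbation if its modulus reaches half of their lower bound. The perturbed pair $\tilde{\mathbf X}$ is admissible on the interval and has the same difference $\delta$. So the right-hand side of \eqref{eq:IW} for this pair is a non-negative measure on $\{\delta\neq0\}$.

Let the mesh tend to $0$. For almost every path, the perturbation is eventually never stopped, and $\tilde{\mathbf X}\to\mathbf X$ uniformly. By dominated convergence on compact subintervals of $\{\delta\neq0\}$,
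$$d\bar A_t\geq\big[\mathcal Q(t,\mathbf X_t,\mathbf q_t+(m,m))-\mathcal Q(t,\mathbf X_t,\mathbf q_t)\big]dt.$$
The bracket is at least $\kappa_0mV_x(t,X^0_t\vee X^1_t)-(\bar q_tm+m^2)\int\varphi(a,\mathbf X_t)w(t,da)$.

\textbf{Step 3: Comparison with $D$.} Green's formula on the interval between $X^0_t$ and $X^1_t$ gives
$$D_t=|\delta_t|\int g(s(a))w(t,da),\qquad g(s):=\1_{[0,1]}(s)\int\rho(s')(s\wedge s')(1-s\vee s')ds'.$$
Since $g\geq1/16$ on $[1/4,3/4]$, we have $\rho\leq48g$. Thus $\int\varphi\,dw\leq48D_t/\delta_t^2$. This proves \eqref{eq:loss} for rational $m$, and then for all $m\geq0$.
\end{proof}

If $D_t=0$, the right-hand side of \eqref{eq:loss} is unbounded in $m$. Applying the lemma to constant rational $X^0\neq X^1$, we deduce that
\begin{equation}\label{eq:strict}
V(t,\cdot)\text{ is strictly concave for a.e. }(t,\omega).
\end{equation}
Assumption \ref{ass:lip} has not been used so far.

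\subsection{A stability estimate}

\begin{prop}\label{prop:stab}
Under the assumptions of Theorem \ref{th:main}, there is a function $\varpi$ with $\varpi(0+)=0$ such that, whenever $X^0,X^1\in\A(0,x)$ satisfy $J(X^i)>V(0,x)-\eta$,
$$\E\left[\int_0^T|X^1_t-X^0_t|\wedge1\ dt\right]\leq\varpi(\eta).$$
\end{prop}

\begin{proof}
Let $\eta\leq1/2$. Replacing $X^i$ by $(1-c)X^i+cx$ and letting $c\downarrow0$ at the end, we may assume that both processes are bounded away from $0$. We use the notation above, and note that $\E[A_T]\leq\eta$. For $N>x\vee x^{-1}$ set
$$\sigma_N:=T_N\wedge\inf\big\{t:\ X^0_t\vee X^1_t\notin(1/N,N)\text{ or }H_t\notin(1/N,N)\big\}.$$
The letter $K$ denotes constants which depend on $N$ and on the data, but not on $\eta,X^0,X^1$. On $[0,\sigma_N]$ the process $G$ is bounded below, so that $\kappa_0V_x(t,X^0_t\vee X^1_t)\geq1/K$. There the $X^i$ are bounded $\Q$-martingales and $H\geq1/N$, whence
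\begin{equation}\label{eq:L2}
\E\left[\int_0^{\sigma_N}(\lambda_t^2+\bar q_t^2)dt\right]\leq K.
\end{equation}

\textbf{Step 1: The drift of $D$.} Let $\Theta_t:=|U(t,X^1_t)-U(t,X^0_t)|$. Since $U$ is monotone and $f\leq\lambda$, there is a continuous martingale $M$ such that, on $[0,\sigma_N]$,
\begin{equation}\label{eq:dD}
dD_t\leq dM_t+dA_t+(\lambda_t\Theta_t-\ell_t)dt.
\end{equation}
Choosing $m=K\lambda_t\Theta_t$ in \eqref{eq:loss}, we obtain on $\{\delta\neq0\}$
\begin{equation}\label{eq:Gamma}
\lambda\Theta-\ell\leq\Gamma\,\frac D{|\delta|},\qquad\Gamma:=K\,\frac{\lambda\Theta\bar q+\lambda^2\Theta^2}{|\delta|}\1_{\delta\neq0}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Theta^2\leq K|\delta|\ \text{ on }[0,\sigma_N],\qquad\E\left[\int_0^{\sigma_N}\Gamma_tdt\right]\leq K.
\end{equation}
In case $(a)$, either $X^0\wedge X^1\geq1/(2N)$ or $|\delta|\geq1/(2N)$. In both situations $\Theta\leq K|\delta|$, and \eqref{eq:claim} follows from \eqref{eq:L2}.

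In case $(b)$, the first bound is the Cauchy--Schwarz inequality. Set $k^s:=U_0'(S^0X^s)$, so that $\Theta\leq K|\delta|\int_0^1k^sds$. As $q^s$ is affine in $s$, we have $\int_0^1|q^s|^{-2/3}ds\leq12\,\bar q^{-2/3}$. H\"older's inequality yields
$$\Big(\frac{\Theta\bar q}{|\delta|}\Big)^2\leq K\bar q\Big(\int_0^1|k^s|^4|q^s|^2ds\Big)^{1/2},\qquad\text{so that}\qquad\Gamma\leq K\Big(\lambda^2+\bar q^2+\int_0^1|k^s|^4|q^s|^2ds\Big).$$
Up to $\sigma_N$, the process $S^0X^s$ is bounded and has bounded drift under $\Q$. By Tanaka's formula its expected local times are bounded, uniformly in $s$ and in the level. The occupation times formula gives $\E[\int_0^{\sigma_N}|k^s|^4|q^s|^2dt]\leq K$, which proves \eqref{eq:claim}.

We need one more consequence of \eqref{eq:loss}. Taking for $m$ a small constant multiple of $\delta^2/D$ gives $\delta^2/D\leq K(\ell+\bar q)$. Since $D_0=0$ and $D\geq0$, inequality \eqref{eq:dD} shows that $\E[\int_0^{\sigma_N}\ell_tdt]\leq K$. Hence
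\begin{equation}\label{eq:energy}
\E\left[\int_0^{\sigma_N}\frac{\delta_t^2}{D_t}\1_{\delta_t\neq0}\,dt\right]\leq K.
\end{equation}

\textbf{Step 2: A logarithmic estimate.} For $z>0$ and $e\geq0$ let
$$\Psi(z,e):=z\log\Big(1+\frac e{\eta z}\Big),\qquad\Psi(0,e):=0.$$
This function is continuous and jointly concave, and it satisfies
$$0\leq\Psi\leq e/\eta,\qquad0\leq\partial_e\Psi\leq\min\{1/\eta,\ z/e\}.$$
Set $\Psi_t:=\Psi(H_t|\delta_t|,D_t)$. On a stochastic interval where $\delta$ does not vanish, $H|\delta|$ is a local martingale. There It\^o's formula, concavity, \eqref{eq:dD} and \eqref{eq:Gamma} give
\begin{equation}\label{eq:dPsi}
d\Psi_t\leq d(\text{local martingale})+\eta^{-1}dA_t+H_t\Gamma_tdt.
\end{equation}
Fix a stopping time $\sigma\leq\sigma_N$ and $a>0$. Put $\beta_0:=0$ and
$$\alpha_i:=\sigma\wedge\inf\{t\geq\beta_{i-1}:|\delta_t|=a\},\qquad\beta_i:=\sigma\wedge\inf\{t\geq\alpha_i:\delta_t=0\}.$$
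On $\{\beta_{i-1}<\sigma\}$ we have $D_{\beta_{i-1}}=0$, and $\Theta\leq K\sqrt a$ until $\alpha_i$. So by \eqref{eq:dD},
$$\E[\Psi_{\alpha_i}\1_{\alpha_i<\sigma}]\leq\frac1\eta\E[D_{\alpha_i}\1_{\beta_{i-1}<\sigma}]\leq\frac1\eta\E\Big[A_{\alpha_i}-A_{\beta_{i-1}}+K\sqrt a\int_{\beta_{i-1}}^{\alpha_i}\lambda_tdt\Big].$$
On $[\alpha_i,\beta_i]$ we use \eqref{eq:dPsi}, stopped when $|\delta|$ reaches a smaller level which then tends to $0$. As $\Psi_t$ is bounded, this gives
$$\E[(\Psi_{\beta_i}-\Psi_{\alpha_i})\1_{\alpha_i<\sigma}]\leq\E\Big[\frac{A_{\beta_i}-A_{\alpha_i}}\eta+N\int_{\alpha_i}^{\beta_i}\Gamma_tdt\Big].$$
If $|\delta_\sigma|>a$, then $\alpha_i<\sigma=\beta_i$ for some $i$. We sum both inequalities over $i$ and let $a\downarrow0$. Using $\E[A_T]\leq\eta$ and \eqref{eq:claim}, we obtain
\begin{equation}\label{eq:log}
\E[\Psi_\sigma]\leq K.
\end{equation}

\textbf{Step 3: Conclusion.} Let $t<\sigma_N$. If $D_t\geq\sqrt\eta\,|\delta_t|$, then $|\delta_t|\leq K\Psi_t/\log(1/\eta)$. Otherwise $|\delta_t|\leq\sqrt\eta\,\delta_t^2/D_t$. By \eqref{eq:energy} and \eqref{eq:log},
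$$\E\left[\int_0^{\sigma_N}|\delta_t|dt\right]\leq\frac K{\log(1/\eta)}.$$
It remains to check that $\E[\int_{\sigma_N}^T|\delta_t|\wedge1\,dt]\to0$ as $N\to\infty$, uniformly in $X^0,X^1$. First, $\E[T-T_N]\to0$. Next, the probability that $H$ leaves $(1/N,N)$, or that one of the $X^i$ reaches $N$, tends to $0$ uniformly by \eqref{eq:moment}. Finally, on $\{X^0_{\sigma_N}\vee X^1_{\sigma_N}=1/N\}$, estimate \eqref{eq:moment} bounds the contribution by $2c_\gamma TN^{-\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\textbf{Step 1: Existence and uniqueness.} Let $(X^n)$ be a maximizing sequence. By Proposition \ref{prop:stab} it is Cauchy in measure. Along a subsequence, $X^n_t\to\Xi_t$ a.s. for all $t$ in a set of full measure. On this set of times, Fatou's lemma shows that $\Xi-\int_0^\cdot h(\nu)dt$ is a $\Q^\nu$-supermartingale with expectation at most $x$, for each $\nu\in\N$. Passing to right limits modifies $\Xi$ at no more than countably many of these times. We may thus take $\Xi$ c\`adl\`ag, with $\Xi_0\leq x$ and $\Xi_T:=0$.

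Lemma \ref{lem:od} provides $X^*\in\A(0,x)$ with $X^*\geq\Xi$. By \eqref{eq:moment} with $\gamma'>\gamma$, the family $U(t,X^n_t)$ is uniformly integrable under the probability measure $f_tdt\,d\P$. Hence
$$V(0,x)=\lim_nJ(X^n)=\E\Big[\int_0^Tu(t,\Xi_t)dt\Big]\leq J(X^*).$$
Proposition \ref{prop:stab} now shows that $X^*$ is the only optimizer, and that every maximizing sequence converges to it in measure.

\textbf{Step 2: Uniform convergence.} It suffices to prove $(ii)$ along a subsequence which converges a.e. Let $\sigma:=t\wedge\inf\{s:X^*_s\geq N\}$, so that $\E^\Q[X^*_\sigma]=x$, and let $\varepsilon>0$. By Fubini's theorem and Fatou's lemma, we can choose $a\in(0,T-t)$ such that $X^n_{\sigma+a}\to X^*_{\sigma+a}$ a.s. and $\E^\Q[X^*_{\sigma+a}]>x-\varepsilon^2$.

Set $P^n_s:=\E^\Q[X^n_{\sigma+a}\wedge X^*_{\sigma+a}|\mathcal F_s]$. Up to $\sigma+a$, both $X^n-P^n$ and $X^*-P^n$ are non-negative $\Q$-supermartingales. For large $n$ they start below $\varepsilon^2$, so that $\Q[\sup_{s\leq\sigma}|X^n_s-X^*_s|>\varepsilon]\leq2\varepsilon$. Letting $N\to\infty$, we obtain uniform convergence on $[0,t]$ in probability. The brackets of the continuous $\Q$-local martingales $X^n-X^*$ then tend to $0$ as well, which proves $(ii)$.

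\textbf{Step 3: Strict concavity.} Suppose that $V(0,\cdot)$ is affine on $[x_0,x_1]$, and let $x$ be the midpoint. Use on $[0,\varepsilon]$ the gamble of Step 2 in the proof of Lemma \ref{lem:V}, and continue with nearly optimal strategies. As $\varepsilon\to0$, this gives a maximizing sequence with $|X_\varepsilon-x|=(x_1-x_0)/2$. This contradicts $(ii)$, because $X^*$ is continuous.\qed

\section{Analysis of the BSDE \eqref{eq:bsde}}\label{sec:bsde}

In this section $L<\infty$. We write $Y=yH^\nu$, $\Pi_t:=\int_0^tY_sh_s(\nu_s)ds$ and $v_t:=v(t,Y_t)$. For admissible $X$, the process $XY-\Pi$ is a supermartingale.

\subsection{The maximal solution}

We use the approximation of \cite{LSM}. The driver of \eqref{eq:bsde} is continuous in $z$ and lies between $Yh(\nu)$ and $Lf+Yh(\nu)$, and the time integrals of these bounds are in $L^2$. Its $n$-Lipschitz sup-convolutions obey the same bounds and decrease to it locally uniformly. By the Lipschitz theory \cite{EPQ}, the corresponding solutions $\Y^n$ are non-negative and decrease in $n$. It\^o's formula gives
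$$\E\Big[\int_0^T\big(|Z^n_t-Z^m_t|^2+|\tilde Z^n_t-\tilde Z^m_t|^2\big)dt\Big]\leq2L\,\E\Big[\int_0^T|\Y^n_t-\Y^m_t|f_tdt\Big]\longrightarrow0.$$
So the limit $\Y^{y,\nu}$ solves \eqref{eq:bsde}. By the Lipschitz comparison theorem, every square integrable subsolution lies below each $\Y^n$, and hence below $\Y^{y,\nu}$.

\subsection{The conjugate field is a subsolution}

Since $0\leq V\leq LG$, we have $0\leq v\leq LG$ and $yI(t,y)\leq L$. Thus $v(t,\cdot)$ is $L$-Lipschitz as a function of $\log y$. Restricting the maximum which defines $v$ to $x\geq a$ changes it by at most $ay$, so that $v$ is c\`adl\`ag in $t$. We introduce the duality gap
$$\g(t,x,y):=v(t,y)-V(t,x)+xy\geq0.$$

\begin{lemma}\label{lem:gap}
Let $X^n\geq0$ and $Y^n>0$ be measurable processes with $\g(t,X^n_t,Y^n_t)\to0$ in measure. Then $\E[\int_0^T|u(t,X^n_t)-u(t,I(t,Y^n_t))|dt]\to0$.
\end{lemma}

\begin{proof}
We may assume that the gap tends to $0$ a.e. Fix $(t,\omega)$ where this and \eqref{eq:strict} hold, and take a subsequence along which $Y^n_t\to y\in[0,\infty]$. Then $X^n_t$ and $I(t,Y^n_t)$ have the same limit. If $0<y<\infty$, it is $I(t,y)$, by uniqueness of the maximizer. If $y=\infty$, it is $0$, because $xy\leq L+\g$. If $y=0$, it is $\infty$, because $v(t,0+)=LG_t>V(t,x)$ for every $x$. Since $U(t,\cdot)$ is continuous on $[0,\infty]$, dominated convergence concludes the proof.
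\end{proof}

\begin{lemma}\label{lem:sub}
For each $\nu\in\N$ there are a non-decreasing predictable process $A^\nu$ and a process $\tilde Z$, both square integrable, such that $A^\nu_0=0$ and
\begin{equation}\label{eq:sub}
dv_t=-u(t,I(t,Y_t))dt-d\Pi_t+dA^\nu_t+\kappa_tY_tI(t,Y_t)dB_t+\tilde Z_t\cdot dW_t.
\end{equation}
In particular $v(0,y)\leq\Y^{y,\nu}_0$.
\end{lemma}

\begin{proof}
Let $t_k:=kT2^{-n}$.

\textbf{Step 1: Submartingale property.} By Lemma \ref{lem:V}$(i)$, for each $k$ there is an admissible $X$, started at $t_k$ slightly above $I(t_k,Y_{t_k})$, such that
$$\E_{t_k}\Big[\int_{t_k}^Tu(s,X_s)ds\Big]-X_{t_k}Y_{t_k}=v_{t_k}-e_k,\qquad e_k\geq0,\quad\E[e_k]\leq4^{-n}.$$
The supermartingale properties of $V(\cdot,X)+\int u$ and of $XY-\Pi$ give, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{eq:step}
v_{t_k}-e_k\leq\E_{t_k}\Big[v_t+\Pi_t-\Pi_{t_k}+\int_{t_k}^tu(s,X_s)ds-\g(t,X_t,Y_t)\Big].
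\end{equation}
Let $X^n$ be equal to this $X$ on each $[t_k,t_{k+1})$. The function $\phi(t):=\E[v_t+\Pi_t-LG_t]$ is c\`adl\`ag, and $\E[\g(t,X^n_t,Y_t)]\leq4^{-n}+\phi(t)-\phi(t_k)$. Hence the gap tends to $0$ in measure, and Lemma \ref{lem:gap} applies.

We now take $t=t_{k+1}$ in \eqref{eq:step}, sum between two dyadic times and let $n\to\infty$. Together with right-continuity, this shows that $v+\Pi+\int_0^\cdot u(s,I(s,Y_s))ds$ is a square integrable submartingale. This gives \eqref{eq:sub}, with some integrand $Z$ in front of $dB$.

\textbf{Step 2: Identification of $Z$.} Let $\chi$ be a bounded predictable dyadic step process, and let $\Delta_k$ denote increments over $(t_k,t_{k+1}]$. Then
$$\E\Big[\sum_k\chi\,\Delta_kv\,\Delta_kB\Big]\longrightarrow\E\Big[\int_0^T\chi_tZ_tdt\Big].$$
Write $\Delta_kv=[v(t_{k+1},Y_{t_k})-v(t_k,Y_{t_k})]-j_k\Delta_k\log Y$. Here $j_k\in[0,L]$ is an average of $y'I(t_{k+1},y')$ over $y'$ between $Y_{t_k}$ and $Y_{t_{k+1}}$. The bracket is $\mathcal F_{t_k}\vee\mathcal F^W_T$-measurable, so it does not contribute to the expectation.

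By \eqref{eq:strict}, the convex function $v(t,\cdot)$ is differentiable for a.e. $(t,\omega)$. Right-continuity in $t$ then implies that the step process $(j_k)$ converges a.e. to $YI(\cdot,Y)$. By the Cauchy--Schwarz inequality, the linear forms $j\mapsto\E[\sum_k\chi j_k\Delta_k\log Y\Delta_kB]$ are bounded for the norm of $L^2(dt\otimes d\P)$, uniformly in $n$. On bounded predictable dyadic step processes they converge to $-\E[\int_0^T\chi\kappa j\,dt]$. By density, $\E[\int_0^T\chi Z\,dt]=\E[\int_0^T\chi\kappa YI(\cdot,Y)dt]$. Hence $Z=\kappa YI(\cdot,Y)$.

Since $v_T=0$, equation \eqref{eq:sub} says that $v$ is a subsolution of \eqref{eq:bsde}.
\end{proof}

\subsection{Absence of duality gap}

\begin{lemma}\label{lem:inf}
For every $y>0$, $\inf_{\nu\in\N}\E[A^\nu_T]=0$.
\end{lemma}

\begin{proof}
We construct $\nu$ successively on the intervals $(s,t]=(t_k,t_{k+1}]$. Suppose that $Y_s$ is already defined, and choose $m$ with $L-\underline U(m)<4^{-n}$. For $\mathcal F_t$-measurable $\xi$ with values in $[0,m]$, set
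$$\mathcal L(\xi,\nu):=\E[V(t,\xi)-\xi Y_t+\Pi_t-\Pi_s].$$
This function is concave and weakly upper semicontinuous in $\xi$, which ranges over a weakly compact convex subset of $L^2$. The processes $Y$ form a convex set, on which $\mathcal L$ is convex because $h$ is sublinear. The minimax theorem \cite{Fan} gives $\inf_\nu\max_\xi\mathcal L=\max_\xi\inf_\nu\mathcal L$.

On the one hand, the choice $\xi=I(t,Y_t)\wedge m$ shows that
$$\max_\xi\mathcal L(\xi,\nu)\geq\E[v_t+\Pi_t-\Pi_s]-(L-\underline U(m)).$$
On the other hand, fix $\xi$ and set $\Xi_r:=\esssup_\nu\E^{\Q^\nu}[\xi-\int_r^th(\nu)dr'\,|\,\mathcal F_r]$. Since $\N$ is stable under pasting, $\inf_\nu\mathcal L(\xi,\nu)=\E[V(t,\xi)-\Xi_sY_s]$, and $\Xi-\int h(\nu)$ is a $\Q^\nu$-supermartingale for every $\nu$. Lemma \ref{lem:od}, applied to the right limits of $\Xi$, provides an admissible $X$ with $X_s\leq\Xi_s$ and $X_t\geq\xi$. Altogether, there exist $\nu$ and $X$ on $[s,t]$ such that
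\begin{equation}\label{eq:one}
\E[v_t+\Pi_t-\Pi_s]\leq\E[V(t,X_t)-X_sY_s]+4^{-n}.
\end{equation}

Let $\nu^n,Y^n,\Pi^n,X^n$ be the processes obtained by putting the intervals together. The right-hand side of \eqref{eq:one} is at most $\E[v_s-\int_s^tu(r,X_r)dr]+4^{-n}$. Summing over $k$, we get
\begin{equation}\label{eq:sum}
\E\Big[\Pi^n_T+\int_0^Tu(r,X^n_r)dr\Big]\leq v(0,y)+2^{-n}.
\end{equation}
For $r\in[s,t]$, we use successively the two supermartingale properties, \eqref{eq:one} and \eqref{eq:sub}:
\begin{align*}
\E[\g(r,X_r,Y_r)]&\leq\E[v_r-V(t,X_t)+X_sY_s+\Pi_r-\Pi_s]\\
&\leq\E[v_r-v_t-(\Pi_t-\Pi_r)]+4^{-n}\leq L\,\E[G_s-G_t]+4^{-n}.
\end{align*}
By Lemma \ref{lem:gap}, we may replace $X^n_r$ by $I(r,Y^n_r)$ in \eqref{eq:sum}, up to an error which tends to $0$. By \eqref{eq:sub}, the left-hand side then equals $v(0,y)+\E[A^{\nu^n}_T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dual}]
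Since $V(0,\cdot)$ is concave with $V_x>0$, the second formula follows from the first. By Lemma \ref{lem:sub}, it remains to show that $\inf_\nu\Y^{y,\nu}_0\leq v(0,y)$.

Fix $N,j,m\geq1$ and $\varepsilon\in(0,y)$. Let $U^j(t,\cdot)$ be the $j$-Lipschitz inf-convolution of $U(t,\cdot)$, and let $e^j_t:=\sup_x(U-U^j)(t,x)$. This process is $\F^W$-predictable and bounded by $L$. It tends to $0$ as $j\to\infty$, because $U(t,\cdot)$ is uniformly continuous. Given $\nu\in\N$, set
$$\sigma:=T_N\wedge\inf\{t:\ Y_t\leq\varepsilon\text{ or }A^\nu_t\geq1\},\qquad\nu':=\nu\1_{[0,\sigma]},\qquad\Y:=\Y^{y,\nu'}.$$
The jumps of $A^\nu$ are those of $v$, so $A^\nu_\sigma\leq1+L$. After $\sigma$ the driver of $\Y$ is at most $Lf$, so $\Y_\sigma\leq LG_\sigma$. Moreover $v\geq0$ and $v(t,\varepsilon)\geq G_t\underline U(m)-m\varepsilon$. Considering the three ways in which $\sigma$ can occur, we find
$$\Y_\sigma-v_\sigma\leq LG_{T_N}+(L-\underline U(m)+m\varepsilon)+LA^\nu_\sigma.$$
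Let $Z$ be the $B$-integrand of $\Y$. On $[0,\sigma]$,
$$u\Big(t,\frac{Z_t^+}{\kappa_tY_t}\Big)-u(t,I(t,Y_t))\leq b_t\big(Z_t-\kappa_tY_tI(t,Y_t)\big)+f_te^j_t,\qquad|b_t|\leq\frac{j\lambda_t}{\kappa_0\varepsilon},$$
for some progressively measurable $b$. As $\sigma\leq T_N$, the density $\mathcal E(\int b\,dB)_\sigma$ is bounded in $L^2$, uniformly in $\nu$. The associated change of measure does not affect the law of $W$. We subtract \eqref{eq:sub} from \eqref{eq:bsde} on $[0,\sigma]$ and take expectations under the new measure. This gives
$$\Y_0-v(0,y)\leq L\,\E[G_{T_N}]+L-\underline U(m)+m\varepsilon+\E\Big[\int_0^Tf_te^j_tdt\Big]+K\,\E[A^\nu_T]^{1/2},$$
where $K$ does not depend on $\nu$. By Lemma \ref{lem:inf}, the last term can be made arbitrarily small. We then let $\varepsilon\to0$, and finally $N,j,m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
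Here $\N=\{0\}$, so $(i)$ follows from Lemmas \ref{lem:sub} and \ref{lem:inf}.

For $(ii)$, write $X=X^*$, fix $t<T$, and let $\sigma:=t\wedge\inf\{s:X_s\leq1/N\text{ or }H_s\notin(1/N,N)\}$. Let $\xi$ be bounded and $\mathcal F_\sigma$-measurable, and set $P_s:=\E^\Q[\xi|\mathcal F_s]$. For small $|\varepsilon|$, the process $X^\varepsilon$ equal to $X+\varepsilon P$ before $\sigma$ and to $X(1+\varepsilon\xi/X_\sigma)$ afterwards is admissible. By concavity of $V(0,\cdot)$, we have $J(X^\varepsilon)\leq J(X)+\varepsilon y_0P_0$. Differentiating at $\varepsilon=0$ and using Bayes' rule, we get
$$\E\Big[\xi H_\sigma\int_0^\sigma\frac{u_x(s,X_s)}{H_s}ds+\frac\xi{X_\sigma}\int_\sigma^TX_su_x(s,X_s)ds\Big]=y_0\,\E[\xi H_\sigma],$$
with the convention $xu_x=0$ at $x=0$. Since $\xi$ and $N$ are arbitrary,
$$X_t\,y_tH_t=\E_t\Big[\int_t^TX_su_x(s,X_s)ds\Big]\quad\text{on }\{X_t>0\}.$$
The concave function $a\mapsto V(t,aX_t)$ dominates the differentiable function $a\mapsto\E_t[\int_t^Tu(s,aX_s)ds]$. By optimality they agree at $a=1$. Hence $V_x(t,X_t)=y_tH_t$ on $\{X_t>0\}$, and we conclude by \eqref{eq:strict}.
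\end{proof}

\section{Counterexamples without $($H2$)$ or $($H3$)$}\label{sec:ex}

We now take $d=0$, $r=0$ and a constant $\kappa\geq0$, so that the market is the Black--Scholes model. The utility $U=U(x)$ is deterministic and satisfies Assumption \ref{ass:U} with $L<\infty$. It may be smooth, and we denote by $\hat U$ its concave envelope. The horizon satisfies (H1) with a deterministic $\lambda>0$, and $F:=1-G$ is its distribution function.

\begin{prop}\label{prop:ex}
Let $x>0$ be such that $U(x)<\hat U(x)$. There is no optimal strategy if $\kappa=0$, or if
\begin{equation}\label{eq:test}
L\kappa\int_0^T\frac{\sqrt t}{F(t)^2}\,dF(t)<\hat U(x)-U(x).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $X$ is optimal, and set $\mu(t):=\E[U(X_t)]$. The process $X$ is a functional of the $\Q$-Brownian motion $\tilde B_t:=B_t+\kappa t$. For $0<\varepsilon<t<T$, define another $\Q$-Brownian motion by
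$$\hat B_s:=\sqrt{t/\varepsilon}\ \tilde B_{\varepsilon s/t}\quad(s\leq t),\qquad\hat B_s:=\hat B_t+\tilde B_s-\tilde B_t\quad(s\geq t).$$
Let $\hat X$ be the same functional of $\hat B$. Set $X'_s:=\hat X_{(ts/\varepsilon)\wedge t}$ for $s\leq t$, and $X'_s:=\hat X_s$ for $s\geq t$. This is a non-negative $\Q$-local martingale, so $X'\in\A(0,x)$.

Under $\P$, the drifts of $\hat B$ and $\tilde B$ differ by at most $\kappa$ on $[0,t]$ and agree afterwards. By Pinsker's inequality, $|\E[U(\hat X_s)]-\mu(s)|\leq L\kappa\sqrt t$ for all $s$. Letting $\varepsilon\to0$ in $J(X')\leq J(X)$, we obtain
$$F(t)\mu(t)-\int_0^t\mu\,dF\leq L\kappa\sqrt t.$$
Thus $\bar\mu(t):=F(t)^{-1}\int_0^t\mu\,dF$ satisfies $d\bar\mu\leq L\kappa\sqrt t\,F^{-2}dF$. Now $\bar\mu(0+)=U(x)$, because $X$ is continuous. On the other hand $\bar\mu(T)=V(0,x)\geq\hat U(x)$, because $V(0,\cdot)$ is a concave majorant of $U$ by Lemma \ref{lem:V}. This is impossible if $\kappa=0$ or if \eqref{eq:test} holds.
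\end{proof}

\begin{remark}
Take a density $f$ which is positive and continuous on $(0,T]$, and equal to $t^{-1/2}(\log t)^2$ near $0$. Then $F(t)\sim2\sqrt t\,(\log t)^2$, and the integral in \eqref{eq:test} is finite. The hazard rate belongs to $L^p([0,t])$ for all $p<2$ and $t<T$. Yet for every bounded non-concave $U$ as above, and every $x>0$ with $U(x)<\hat U(x)$, no optimal strategy exists once $\kappa>0$ is small enough. The exponent $2$ in $(H2)$ is therefore optimal.
\end{remark}

\end{document}
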